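\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wtS}{\widetilde{S}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
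\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Reeb orbits on connected sums]{Reeb orbits on contact connected sums:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geiges and Zehmisch showed that a non-trivial contact connected sum has a
contractible periodic Reeb orbit if its fundamental group is non-trivial or
its homology is free of torsion. We give a short proof that needs no handle
attachment and whose topological part is one cap product computation.
\end{abstract}

\maketitle

\section{Introduction}
The Weinstein conjecture predicts a periodic Reeb orbit for every contact
form on a closed manifold. In dimension three, Hofer~\cite{hofe93} found
such an orbit, and even a contractible one, whenever the contact structure
is overtwisted or the manifold has non-trivial~$\pi_2$. This covers all
connected sums in which neither summand is a sphere. The counterpart in
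higher dimensions is the main result of~\cite{geze16a}.

\begin{thm}[Geiges--Zehmisch]
\label{thm:connected}
For $n\geq 2$, let $(M_1,\xi_1)$ and $(M_2,\xi_2)$ be closed, connected
contact manifolds of dimension $2n+1$, and let $(M,\xi)$ be their contact
connected sum. Let $\alpha$ be a contact form for $\xi$ without contractible
periodic Reeb orbits. If
\begin{itemize}
\item[(i)] $\pi_1(M)$ is trivial and $H_*(M;\Z)$ has no torsion, or
\item[(ii)] $\pi_1(M)$ is non-trivial,
\end{itemize}
then $M_1$ or $M_2$ is homeomorphic to~$S^{2n+1}$.
\end{thm}

As usual, periodic orbits may be multiply covered. The purpose of this note
is to give a simpler proof of Theorem~\ref{thm:connected}.

\vspace{1mm}

Write the coordinates of $\C^{n+1}=\C\times\C^n$ as
$(v+\rmi w,\bfx+\rmi\bfy)$. The form
\[ \lambda_0=\frac{1}{2}\bigl(v\,\rmd w-w\,\rmd v+
\bfx\,\rmd\bfy-\bfy\,\rmd\bfx\bigr)\]
defines the standard contact structure on the unit sphere~$S^{2n+1}$. On the
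equator $\{v=0\}$ it restricts to
$\frac{1}{2}(\bfx\,\rmd\bfy-\bfy\,\rmd\bfx)$, which is also the form induced
on the belt sphere of a contact connected sum~\cite{wein91}. Two contact
forms that induce the same $1$-form on a closed hypersurface define
diffeomorphic germs of contact structures along it
\cite[Proposition~6.4]{dige12}. Hence the belt sphere is {\bf standard} in
the following sense: some contactomorphism between neighbourhoods takes it
to the equator of~$S^{2n+1}$.

Nothing else about the connected sum enters the analysis, so we recover the
second theorem of~\cite{geze16a} along the way.

\begin{thm}[Geiges--Zehmisch]
\label{thm:sphere}
Let $\alpha$ be a contact form without contractible periodic Reeb orbits on
a closed, connected manifold $M$ of dimension $2n+1\geq 5$. Then every
standard sphere $S\subset M$ separates.
\end{thm}

We keep the general plan of \cite{geze16a} and its
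precursor~\cite{geze16}, which is to fill $S$ by holomorphic discs and to
exploit the degree of the evaluation map. There are three simplifications.

First, a cone in $\C^{n+1}$ around the hyperplane $\{v=0\}$ already lies in
the symplectisation $W$ of~$M$. This makes the handle and the symplectic
cobordism of \cite{geze16a} unnecessary.

Secondly, one Lagrangian submanifold of $W\times\C^{n-1}$ replaces a family
of boundary conditions in~$W$. The almost complex structure need not be
generic, and we never have to show that discs are simple.

Thirdly, and most importantly, the evaluation map is used as it stands.
In \cite{geze16a} it is deformed in five steps and its domain is cut into
pieces; the fundamental groups of the summands are then studied with an
auxiliary glued space, and finite fundamental groups need a further
argument. Here we pass to the universal cover at once. The evaluation map
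has degrees $d_1,d_2$ on the two sides of a lift of~$S$, with $d_1-d_2=1$,
and $d_i$ annihilates the intermediate homology of any simply connected
summand that appears on the $i$th side. Theorem~\ref{thm:connected} can be
read off from this.

Several ideas are borrowed. The standard discs, their three-point
normalisation and the area argument in Lemma~\ref{lem:standard} are from
\cite{geze16,geze16a}. Lemma~\ref{lem:bound} combines Hofer's bubbling
analysis with Brody's reparametrisation~\cite{brod78} and the classical
length--area method. The use of a diagonal as Lagrangian boundary condition
goes back to Gromov~\cite{grom85}, and the perturbation in
Lemma~\ref{lem:perturb} is a routine one, cf.~\cite{cms03}. Arguments with
degrees and Poincar\'e duality are familiar from McDuff's
work~\cite{mcdu91}; evaluation maps are lifted to coverings in the last step
of \cite{geze16a} and in~\cite{bgz19}. We do not use any lemma of
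\cite{geze16} or~\cite{geze16a}. The general theorems we rely on are stated
where they are needed.

Ghiggini, Niederkr\"uger and Wendl~\cite{gnw16} fill belt spheres by a
different method, based on families of Legendrian open books. Their
Theorem~1.4 treats all subcritical surgeries and contains a
five-dimensional relative of Theorem~\ref{thm:connected}.

\section{The symplectisation}
Until the end of Section~\ref{section:sphere}, we let $M$, $\alpha$ and $S$
be as in Theorem~\ref{thm:sphere}, and we put $\xi=\ker\alpha$.

\subsection{The model cone}
Identify a closed collar of $S$ with $\{|v|\leq\varepsilon\}\subset
S^{2n+1}$ for some $\varepsilon\in(0,1)$. Choose a contact form $\beta$ for
$\xi$ that equals $\lambda_0$ on this collar. After multiplying $\alpha$ by
a non-zero constant we may assume $0<\alpha/\beta<1/4$.

Let $W=\R\times M$, with $\R$-coordinate~$a$, Liouville form
$\lambda=\rme^a\alpha$ and symplectic form $\omega=\rmd\lambda$. Define
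$r\co W\rightarrow\R^+$ by $\lambda=r^2\beta$. This gives a second product
decomposition $W=\R^+\times M$, with the same projection to~$M$. The sets
$\{a\leq 0\}$ and $\{r\geq 1/2\}$ are disjoint. Polar coordinates identify
the truncated cone
\[ C=\bigl\{\bfp\in\C^{n+1}\co |v|\leq\varepsilon|\bfp|,\;
|\bfp|\geq 1/2\bigr\}\]
with a closed subset of~$W$. On $C$ we have $r=|\bfp|$ and
$\lambda=\lambda_0$, and the projection to $M$ is $\bfp\mapsto\bfp/|\bfp|$.

\subsection{The almost complex structure}
Write $R_{\alpha},R_{\beta}$ for the Reeb vector fields. Fix any
$\omega$-compatible almost complex structure $J$ on $W$ subject to two
conditions.
\begin{itemize}
\item[(J1)] On $\{a\leq 0\}\subset\R\times M$ it agrees with a translation
invariant structure $J_{\alpha}$ that preserves $\xi$ and satisfies
$J_{\alpha}\partial_a=R_{\alpha}$.
\item[(J2)] On $\{r\geq 1/2\}\subset\R^+\times M$ it is dilation invariant,
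preserves $\xi$ and satisfies $J(r\partial_r)=R_{\beta}/2$. On $C$ it
equals~$\rmi$.
\end{itemize}
The two parts of (J2) are consistent, since $R_{\beta}(\bfp)=2\rmi\bfp$ on
the collar. We write $g_J$ for the metric $\omega(\,\cdot\,,J\,\cdot\,)$. The
{\bf area} of a holomorphic curve $u$ is $\int u^*\omega$; it equals the
area measured with~$g_J$.

\subsection{A bound on holomorphic discs}
The assumption on the Reeb flow is used only in this section, through the
following result \cite[Theorem~31]{hofe93}. It requires no non-degeneracy
of~$\alpha$, and its proof is valid in every dimension, cf.~\cite{alho09}.

\begin{thm}[Hofer]
\label{thm:Hofer}
Suppose that $u\co\C\rightarrow\R\times M$ is a non-constant
$J_{\alpha}$-holo\-mor\-phic map with
$\sup_{\varphi}\int_{\C}u^*\rmd(\varphi(a)\alpha)<\infty$, where $\varphi$
ranges over the smooth non-decreasing functions $\R\rightarrow[0,1]$. Then
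$R_{\alpha}$ has a contractible periodic orbit.
\end{thm}

Let $\D\subset\C$ be the closed unit disc. Holomorphic discs are understood
to be smooth up to the boundary.

\begin{lem}
\label{lem:bound}
Let $K\subset\{a>0\}$ be compact. The holomorphic discs
$u\co\D\rightarrow W$ of area at most $\pi$ with $u(\partial\D)\subset K$
all lie in one compact subset of~$W$.
\end{lem}

\begin{proof}
(1) \emph{Upper bound.} By (J2) we have $-\rmd(r^2)\circ J=4\lambda$ on
$\{r\geq 1/2\}$, so $r^2\circ u$ is subharmonic where it exceeds~$1/4$. By
the maximum principle, all our discs lie in a set $W'=\{r\leq r_0\}$. On
$W'$ the $g_J$-norm of $\lambda$ is bounded by a constant~$b$, because it
equals $\rme^{a/2}$ on $\{a\leq 0\}$ and $W'\cap\{a\geq 0\}$ is compact.

(2) \emph{Gradient bound.} Let $\|\cdot\|$ refer to a product metric
$\rmd a^2+g_M$ on~$W$. We claim that there is a constant $A>0$ such that all
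our discs satisfy
\begin{equation}
\label{eqn:gradient}
(1-|\zeta|^2)\,\|\rmd u(\zeta)\|\leq A\;\;\;\text{for}\;\;\zeta\in\D.
\end{equation}
Otherwise, take discs $u_{\nu}$ for which the maximum $T_{\nu}$ of the
left-hand side tends to infinity. That expression is the norm of $\rmd u$
for the hyperbolic metric, so after composing with elements of $\Aut(\D)$ we
may assume that the maxima are attained at~$0$. The maps
$\hat{u}_{\nu}(\zeta)=u_{\nu}(\zeta/T_{\nu})$ then satisfy
\[ \|\rmd\hat{u}_{\nu}(0)\|=1,\;\;\;
\|\rmd\hat{u}_{\nu}(\zeta)\|\leq\bigl(1-|\zeta|^2/T_{\nu}^2\bigr)^{-1}
\;\;\text{for}\;\;|\zeta|<T_{\nu}.\]
Put $a_{\nu}=a(u_{\nu}(0))$. For a subsequence, either $a_{\nu}$ is bounded
or $a_{\nu}\rightarrow-\infty$.

In the first case, by Arzel\`a--Ascoli and elliptic regularity, a
subsequence of $\hat{u}_{\nu}$ converges in $C^{\infty}_{\mathrm{loc}}$ to a
non-constant holomorphic plane in $W'$ of area at most~$\pi$. Let $E(\rho)$
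be the area of its restriction to $\{|\zeta|\leq\rho\}$, and $\ell(\rho)$
the $g_J$-length of its restriction to $\{|\zeta|=\rho\}$. Stokes's theorem
and the Cauchy--Schwarz inequality give
\[ E(\rho)^2\leq b^2\ell(\rho)^2\leq 2\pi b^2\rho\,E'(\rho).\]
Thus $\int_1^{\infty}E(\rho)^2\,\rmd\rho/\rho$ is finite, which is absurd
for a positive increasing function~$E$.

In the second case, $\hat{u}_{\nu}$ maps any given compact set into
$\{a\leq -1\}$ for large~$\nu$. After translation by $-a_{\nu}$, a
subsequence converges to a non-constant $J_{\alpha}$-holomorphic
plane~$\hat{u}$. Given $\varphi$ as in Theorem~\ref{thm:Hofer}, choose a
smooth non-decreasing function $\psi_{\nu}$ equal to $\varphi(a-a_{\nu})/2$
for $a\leq -1$ and to $\rme^a$ for $a\geq 0$. By (J1) the form
$u_{\nu}^*\rmd(\psi_{\nu}\alpha)$ is everywhere non-negative, and its
integral equals $\int_{\partial\D}u_{\nu}^*\lambda\leq\pi$. In the limit we
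get $\int_{\C}\hat{u}^*\rmd(\varphi\alpha)\leq 2\pi$. By
Theorem~\ref{thm:Hofer}, this contradicts our assumption on~$\alpha$, and
\eqref{eqn:gradient} is proved.

(3) \emph{Lower bound.} Let $\delta>0$ be the $g_J$-distance from $K$ to
$\{a\leq 0\}$. Suppose that $a\circ u$ takes a value $-\mu<0$. After
reparametrising, we may assume that it does so at~$0$. By
\eqref{eqn:gradient}, the circle of radius $\rho=\tanh(\mu/A)$ is mapped
into $\{a\leq 0\}$. Each path $t\mapsto u(t\rme^{\rmi\theta})$,
$t\in[\rho,1]$, therefore has $g_J$-length at least~$\delta$, whence
\[ \delta^2\leq\log(1/\rho)\int_{\rho}^1
\bigl|\partial_t u(t\rme^{\rmi\theta})\bigr|_{g_J}^2\,t\,\rmd t.\]
Integration over $\theta$ yields $2\pi\delta^2\leq\pi\log(1/\rho)$. So
$\tanh(\mu/A)\leq\rme^{-2\delta^2}$, which bounds~$\mu$.
\end{proof}

\section{The moduli space of holomorphic discs}
\subsection{The Lagrangian boundary condition}
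Equip $X=W\times\C^{n-1}$ with the product exact symplectic structure and
the almost complex structure $J\oplus\rmi$. Write
$\bfp=(v+\rmi w,\bfh,z)\in\C\times\C^{n-1}\times\C$ for points of~$C$, and
$\bfk$ for the coordinate on the new factor. We regard $C\times\C^{n-1}$ as
a subset of $\C^{2n-1}\times\C$, with coordinates
\[ c=(v+\rmi w,\bfh,\bfk)\;\;\;\text{and}\;\;\; z.\]
The real subspace
\[ \Lambda=\{v=0,\;\bfk=\overline{\bfh}\}\subset\C^{2n-1}\]
is the fixed point set of an antilinear isometric involution. In particular,
it is Lagrangian, and the radial Liouville form vanishes on it. Our
boundary condition is the Lagrangian submanifold
\[ L=\Lambda\times\{|z|=1\}\subset C\times\C^{n-1}\subset X.\]
By Stokes's theorem, the area of a disc with boundary on $L$ is $\pi$ times
the winding number of $z$ along its boundary. So every non-constant
holomorphic disc with boundary on $L$ has area at least~$\pi$.

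A point $c\in\Lambda$ satisfies $w^2+|\bfh|^2\geq|c|^2/2$. Thus, for
$c\in\Lambda$ with $|c|\geq 1$, the {\bf standard disc}
\[ U_c(\zeta)=(c,\zeta),\;\;\;\zeta\in\D,\]
lies in the interior of $C\times\C^{n-1}$. It is holomorphic of area~$\pi$.

\subsection{Definition of the moduli space}
Consider the Banach manifold of $W^{1,4}$-maps
$U\co(\D,\partial\D)\rightarrow(X,L)$ normalised by
\begin{equation}
\label{eqn:three}
z(U(\zeta))=\zeta\;\;\;\text{for}\;\;\zeta=1,\rmi,-1.
\end{equation}
Since $\dim\Lambda=2n-1\geq 3$, the standard discs form a connected family.
Let $\BB$ be the component that contains them, and $\WW\subset\BB$ the set
of holomorphic discs. These are smooth by elliptic regularity, and they have
area~$\pi$. Define
\[ \ev_1\co\BB\longrightarrow\Lambda,\;\;\; U\longmapsto c(U(1)).\]

\subsection{Standard discs}
Fix a number $R$ with $\varepsilon(R/\sqrt{2}-2)>2$. We shall use Lelong's
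inequality \cite[\S 15]{chir89}: a proper, non-constant holomorphic map from
a connected Riemann surface to an open ball of radius $\rho$ in $\C^N$ has
area at least $\pi\rho^2$ if its image contains the centre.

\begin{lem}
\label{lem:standard}
If $U\in\WW$ has a boundary point with $c$-coordinate $c_0$, where
$|c_0|\geq R$, then $U=U_{c_0}$.
\end{lem}

\begin{proof}
Let $B\subset\C^{2n-1}$ be the open ball of radius $2$ about~$c_0$. On
$\overline{B}\times\C$ we have $|v|\leq 2$ and $|\bfp|\geq R/\sqrt{2}-2$, so
this set lies in $C\times\C^{n-1}$ and is closed in~$X$. Let $G\subset\D$ be
the component of $U^{-1}(B\times\C)$ containing the given boundary point.
The map $g=c\circ U\co G\rightarrow B$ is holomorphic and proper, has area
at most~$\pi$, and sends $G\cap\partial\D$ to~$\Lambda$. Schwarz reflection
in $\Lambda$ extends it to a proper holomorphic map from the double of $G$
to~$B$, of area at most~$2\pi$. Since $2\pi<4\pi$, Lelong's inequality
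forces $g\equiv c_0$.

By properness, $G$ is compact, so $G=\D$. Now $z\circ U$ is a holomorphic
function on $\D$ that maps $\partial\D$ to itself with degree~$1$, that is,
an automorphism of~$\D$. By \eqref{eqn:three} it is the identity.
\end{proof}

\subsection{Compactness}
We use Gromov's compactness theorem in the following form
\cite[Theorem~1.1]{frze15}. Given holomorphic discs of bounded area that lie
in a compact subset of~$X$, with boundaries in a compact subset of~$L$, a
subsequence converges to a stable map, without loss of area.

\begin{lem}
\label{lem:proper}
The map $\ev_1\co\WW\rightarrow\Lambda$ is proper.
\end{lem}

\begin{proof}
Let $U_{\nu}\in\WW$ be a sequence with $\ev_1(U_{\nu})$ bounded. By
Lemma~\ref{lem:standard}, the boundaries stay in a compact subset of~$L$.
The $\C^{n-1}$-components are then bounded by the maximum principle, and
the $W$-components, which have area at most~$\pi$, by Lemma~\ref{lem:bound}.
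So Gromov compactness applies. There are no non-constant spheres, since $X$
is exact, and $\pi$ is the least area of a non-constant disc. The limit
therefore consists of a single disc~$U$. In other words, for a subsequence
we have $U_{\nu}\circ\phi_{\nu}\rightarrow U$ in $C^{\infty}$ with suitable
$\phi_{\nu}\in\Aut(\D)$.

We may assume that $\phi_{\nu}^{-1}(\zeta)$ converges for
$\zeta=1,\rmi,-1$. The three limits are distinct, because $z\circ U$ takes
the values $1,\rmi,-1$ at them. Hence $\phi_{\nu}$ converges in $\Aut(\D)$,
and $U_{\nu}$ converges in~$\WW$.
\end{proof}

\subsection{Transversality}
The space $\WW$ is the zero set of the Cauchy--Riemann operator~$\dbar$,
which is a smooth Fredholm section of a bundle of $L^4$-spaces over~$\BB$,
see \cite[Chapter~3 and Appendix~C]{mcsa12}.

At a standard disc, and before imposing~\eqref{eqn:three}, the linearisation
is the ordinary Cauchy--Riemann operator on $\C^{2n-1}\oplus\C$ with
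boundary condition $\Lambda\oplus\rmi\zeta\R$. This operator is onto. Its
kernel is the sum of the constants in $\Lambda$ and the Lie algebra of
$\Aut(\D)$, and the latter is mapped isomorphically to $\R^3$ by evaluation
at $1,\rmi,-1$. So $\dbar$ is transverse to the zero section at every
standard disc, and its index on $\BB$ is $2n-1$.

For discs with boundary on a parallelisable Lagrangian submanifold, such
as~$L$, the determinant line bundle of the linearised Cauchy--Riemann
operators is orientable, see \cite[Section~8.1]{fooo09} or
\cite[Theorem~1.1]{geor13}. Condition \eqref{eqn:three} only tensors this
bundle with a trivial one.

We do not claim that $\WW$ is a manifold. The following substitute, whose
elements need not be holomorphic, will do.

\begin{lem}
\label{lem:perturb}
There is a compact, connected, oriented submanifold $\NN\subset\BB$ of
dimension $2n-1$ with $\partial\NN=\{U_c\co|c|=R+1\}$.
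\end{lem}

\begin{proof}
The set $\WW_0=\WW\cap\{|\ev_1|\leq R+1\}$ is compact by
Lemma~\ref{lem:proper}. Its points with $|\ev_1|\geq R$ are standard discs,
hence transverse zeros. At any other point of $\WW_0$, the cokernel of the
linearisation is spanned by finitely many smooth sections supported in
$\{|\ev_1|<R\}$. (Smooth cut-off functions exist because the fourth power of
the $W^{1,4}$-norm is smooth.) By compactness we find sections
$\sigma_1,\ldots,\sigma_m$ with such supports for which
\[ F(U,\bft)=\dbar U-\sum_{j=1}^m t_j\sigma_j(U),\;\;\;
(U,\bft)\in\BB\times\R^m,\]
is transverse to the zero section along $\WW_0\times\{0\}$. In the region
$|\ev_1|\geq R$, the zero set of $F$ is $\{U_c\co|c|\geq R\}\times\R^m$.

A small open neighbourhood $\OO$ of $\WW_0\times\{0\}$ in
$F^{-1}(0)\cap\{|\ev_1|\leq R+1\}$ is therefore a manifold of dimension
$2n-1+m$, with boundary given by $|\ev_1|=R+1$. Along $\WW_0\times\{0\}$,
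the top exterior power of $T\OO$ is isomorphic to the determinant line
bundle of~$\dbar$. After shrinking $\OO$ we may thus orient it.

Let $Q$ be a compact neighbourhood of $\WW_0\times\{0\}$ in~$\OO$. The
frontier of $Q$ in $\OO$ is compact and disjoint from $\{\bft=0\}$. So for
small $\bft_0$ it is disjoint from $\{\bft=\bft_0\}$, and $Q$ contains all
$(U_c,\bft_0)$ with $|c|=R+1$. By Sard's theorem we can take $\bft_0$ to be
a regular value of $\bft\co\OO\rightarrow\R^m$. Then $Q\cap\{\bft=\bft_0\}$
is a compact oriented manifold with the required boundary. This boundary is
connected, and we let $\NN$ be the component containing it.
\end{proof}

\section{Proof of Theorem~\ref{thm:sphere}}
\label{section:sphere}
The outcome of the analysis is the following statement.

\begin{prop}
\label{prop:filling}
There is a compact, connected, oriented $(2n+1)$-manifold $V$ with connected
boundary, and a null-homotopic map $f\co V\rightarrow M$ that sends
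$\partial V$ to $S$ with degree~$\pm 1$.
\end{prop}

\begin{proof}
Set $V=\NN\times\D$, and let $f(U,\zeta)$ be the projection of
$U(\zeta)\in X$ to~$M$. The boundary
\[ \partial V=(\partial\NN\times\D)\cup(\NN\times\partial\D)\]
is connected. On both parts, $U(\zeta)$ lies in $C\times\C^{n-1}$ and
satisfies $v=0$, so $f(\partial V)\subset S$.

Consider the point $p_0=(\rmi,\mathbf{0},0)\in S$. It does not belong to
$f(\NN\times\partial\D)$, since $z\neq 0$ on~$L$. On $\partial\NN\times\D$
we have
\[ f(U_c,\zeta)=\frac{(\rmi w,\bfh,\zeta)}{|(\rmi w,\bfh,\zeta)|},
\;\;\;\text{where}\;\; w^2+2|\bfh|^2=(R+1)^2.\]
This map is injective and takes the value $p_0$ at a point with $\zeta=0$.
So $p_0$ has a single preimage in~$\partial V$, near which
$f|_{\partial V}$ is a local homeomorphism. Hence the degree is~$\pm 1$.

Finally, $V$ deformation retracts onto $\NN\times\{1\}$, which $f$ maps into
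the contractible set $S\setminus\{p_0\}$. So $f$ is null-homotopic.
\end{proof}

By the proposition, $[S]=0$ in $H_{2n}(M)$. A non-separating sphere would
have intersection number $\pm 1$ with some loop, so $S$ separates. This
proves Theorem~\ref{thm:sphere}.

\section{Proof of Theorem~\ref{thm:connected}}
Let $S$ be the belt sphere of the connected sum. It cuts $M$ into
$M_1'$ and~$M_2'$, where $M_j'$ is $M_j$ with an open ball removed. Let
$f\co V\rightarrow M$ be as in Proposition~\ref{prop:filling}. All homology
and cohomology groups have integer coefficients.

\subsection{The mapping degree}
Lift $f$ and its null-homotopy to the universal cover~$\wtM$. The lift
$\tilde{f}\co V\rightarrow\wtM$ is null-homotopic, and it maps the connected
set $\partial V$ with degree $\pm 1$ to one lift $\wtS$ of~$S$.

Since $\wtM$ is simply connected, every lift of $S$ separates it. These
lifts cut $\wtM$ into {\bf pieces}. As $\pi_1(M)=\pi_1(M_1)*\pi_1(M_2)$, a
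piece over $M_j'$ is a universal cover of $M_j'$ and has $|\pi_1(M_j)|$
boundary spheres. Write $\Omega_1,\Omega_2$ for the closures of the two
components of $\wtM\setminus\wtS$, numbered such that the piece of
$\Omega_i$ adjacent to $\wtS$ lies over~$M_i'$. Then
\[ H_{2n+1}(\wtM,\wtS)=H_{2n+1}(\Omega_1,\wtS)\oplus
H_{2n+1}(\Omega_2,\wtS).\]
The $i$th summand is generated by the fundamental class $[\Omega_i]$ if
$\Omega_i$ is compact, and it vanishes otherwise. So we can write
\[ \tilde{f}_*[V,\partial V]=d_1[\Omega_1]+d_2[\Omega_2],\]
with the convention that the $i$th term is absent and $d_i=0$ if $\Omega_i$
is non-compact. The two sides induce opposite orientations on~$\wtS$.
Applying the boundary homomorphism, we find that for a suitable orientation
of~$V$,
\begin{equation}
\label{eqn:degrees}
d_1-d_2=1.
\end{equation}

\subsection{The homology of the summands}

\begin{lem}
\label{lem:homology}
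Suppose that $M_j$ is simply connected and that $\Omega_i$ contains a piece
$P$ over~$M_j'$. Then $d_i\cdot H_k(M_j)=0$ for $0<k<2n+1$.
\end{lem}

\begin{proof}
The piece $P$ is a copy of~$M_j'$. Collapsing $\wtM\setminus\Int(P)$ to a
point $*$ defines a map $\wtM\rightarrow P/\partial P\cong M_j$. Its
composition with $\tilde{f}$ is a map
$g\co(V,\partial V)\rightarrow(M_j,*)$ with
$g_*[V,\partial V]=d_i[M_j]$. As a map $V\rightarrow M_j$ it is
null-homotopic, so $g^*x=0$ for all $x\in H^{2n+1-k}(M_j)$. In
$H_k(M_j,*)=H_k(M_j)$ we obtain
\[ d_i\,\bigl(x\cap[M_j]\bigr)=g_*\bigl(g^*x\cap[V,\partial V]\bigr)=0.\]
By Poincar\'e duality, every class in $H_k(M_j)$ has the form $x\cap[M_j]$.
\end{proof}

\subsection{End of the proof}
A closed, simply connected smooth manifold of dimension at least five with
the homology of a sphere is homeomorphic to a sphere~\cite{smal61}. We show
that $M_1$ or $M_2$ is such a manifold.

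(i) Here $\wtM=M$ and $\Omega_i=M_i'$. By~\eqref{eqn:degrees}, some $d_i$ is
non-zero. For $0<k<2n+1$, the group $H_k(M_i)$ is annihilated by~$d_i$, and
it is torsion-free as a direct summand of $H_k(M)$. So it vanishes.

(ii) If neither summand were simply connected, every piece would have at
least two boundary spheres. Each $\Omega_i$ would then contain an infinite
chain of pieces and be non-compact. This would give $d_1=d_2=0$, in
violation of~\eqref{eqn:degrees}. So we may assume that $M_2$ is simply
connected and $M_1$ is not.

Now $\Omega_2$ is a piece over~$M_2'$. The piece of $\Omega_1$ adjacent to
$\wtS$ has a second boundary sphere, and beyond that sphere lies another
piece over~$M_2'$, which is contained in~$\Omega_1$. By
Lemma~\ref{lem:homology}, both $d_1$ and $d_2$ annihilate $H_k(M_2)$ for
$0<k<2n+1$. By~\eqref{eqn:degrees}, these groups vanish.

Theorem~\ref{thm:connected} is proved.

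\begin{rem}
Suppose that $M$ is simply connected, with torsion allowed, and that neither
summand is homeomorphic to a sphere. Then Lemma~\ref{lem:homology} shows
that $d_1,d_2\neq\pm 1$, so both degrees are non-zero
by~\eqref{eqn:degrees}. Hence $M_1$ and $M_2$ are rational homology spheres
whose torsion subgroups have coprime orders. As in~\cite{geze16a}, this is
the one case that the argument does not decide.
\end{rem}

\begin{thebibliography}{99}
\bibitem{alho09}
P.~Albers and H.~Hofer,
On the Weinstein conjecture in higher dimensions,
\textit{Comment. Math. Helv.} \textbf{84} (2009), 429--436.

\bibitem{bgz19}
K.~Barth, H.~Geiges and K.~Zehmisch,
The diffeomorphism type of symplectic fillings,
\textit{J. Symplectic Geom.} \textbf{17} (2019), 929--971.

\bibitem{brod78}
R.~Brody,
Compact manifolds and hyperbolicity,
\textit{Trans. Amer. Math. Soc.} \textbf{235} (1978), 213--219.

\bibitem{chir89}
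E.~M.~Chirka,
\textit{Complex Analytic Sets},
Kluwer, Dordrecht, 1989.

\bibitem{cms03}
K.~Cieliebak, I.~Mundet i Riera and D.~Salamon,
Equivariant moduli problems, branched manifolds, and the Euler class,
\textit{Topology} \textbf{42} (2003), 641--700.

\bibitem{dige12}
F.~Ding and H.~Geiges,
Contact structures on principal circle bundles,
\textit{Bull. Lond. Math. Soc.} \textbf{44} (2012), 1189--1202.

\bibitem{frze15}
U.~Frauenfelder and K.~Zehmisch,
Gromov compactness for holomorphic discs with totally real boundary
conditions,
\textit{J. Fixed Point Theory Appl.} \textbf{17} (2015), 521--540.

\bibitem{fooo09}
K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono,
\textit{Lagrangian Intersection Floer Theory: Anomaly and Obstruction,
Part~II},
Amer. Math. Soc., Providence, RI, 2009.

\bibitem{geze16}
H.~Geiges and K.~Zehmisch,
Reeb dynamics detects odd balls,
\textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{15} (2016),
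663--681.

\bibitem{geze16a}
H.~Geiges and K.~Zehmisch,
The Weinstein conjecture for connected sums,
\textit{Int. Math. Res. Not. IMRN} (2016), 325--342; arXiv:1407.4307.

\bibitem{geor13}
P.~Georgieva,
The orientability problem in open Gromov--Witten theory,
\textit{Geom. Topol.} \textbf{17} (2013), 2485--2512.

\bibitem{gnw16}
P.~Ghiggini, K.~Niederkr\"uger and C.~Wendl,
Subcritical contact surgeries and the topology of symplectic fillings,
\textit{J. \'Ec. polytech. Math.} \textbf{3} (2016), 163--208.

\bibitem{grom85}
M.~Gromov,
Pseudo holomorphic curves in symplectic manifolds,
\textit{Invent. Math.} \textbf{82} (1985), 307--347.

\bibitem{hofe93}
H.~Hofer,
Pseudoholomorphic curves in symplectizations with applications to the
Weinstein conjecture in dimension three,
\textit{Invent. Math.} \textbf{114} (1993), 515--563.

\bibitem{mcdu91}
D.~McDuff,
Symplectic manifolds with contact type boundaries,
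\textit{Invent. Math.} \textbf{103} (1991), 651--671.

\bibitem{mcsa12}
D.~McDuff and D.~Salamon,
\textit{$J$-holomorphic Curves and Symplectic Topology},
2nd ed., Amer. Math. Soc., Providence, RI, 2012.

\bibitem{smal61}
S.~Smale,
Generalized Poincar\'e's conjecture in dimensions greater than four,
\textit{Ann. of Math. (2)} \textbf{74} (1961), 391--406.

\bibitem{wein91}
A.~Weinstein,
Contact surgery and symplectic handlebodies,
\textit{Hokkaido Math. J.} \textbf{20} (1991), 241--251.
\end{thebibliography}

\end{document}
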